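# Critical points of the volume on angle structures of closed 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that a local maximum of the volume on the angle structures of a closed triangulated 3-manifold yields either a constant curvature metric or a special normal surface. We show that every critical point not of Euclidean type yields a metric of curvature ±1 whose volume is the critical value, with no normal surface alternative. We classify the local maxima. They are all of Euclidean type, they never occur on one-vertex triangulations, and they occur on some triangulation of every closed 3-manifold. Geodesic triangulations of curvature ±1 are therefore never local maxima. For orientable manifolds we compute their Morse index, which in the hyperbolic case is the number of tetrahedra. The proof determines the signature of the Hessian of the discrete Hilbert–Einstein functional, a problem raised by Izmestiev.

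## 1. Introduction

Let $M$ be a closed connected 3-manifold. Let $T$ be a triangulation of $M$, not necessarily simplicial, with $n$ tetrahedra and $v$ vertices. It has $e=n+v$ edges.

An *angle structure* assigns a dihedral angle in $(0,\pi)$ to each edge of each tetrahedron, subject to two conditions. The three angles at each corner of a tetrahedron are the angles of a spherical triangle, and the angles around each edge of $T$ sum to $2\pi$. The angle structures form a relatively open polytope $AS(M,T)$, on which Luo [L] defined a $C^1$ volume function $V$.

A tetrahedron with angles is *classical* if it is a spherical, Euclidean or compact hyperbolic tetrahedron. Every other one is obtained from a Euclidean or hyperbolic tetrahedron by *flips* (§2), and is accordingly of Euclidean or hyperbolic *type*. At a critical point of $V$ all tetrahedra have the same type.

### Previous results

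Luo [L, Theorem 1.1] proved that if $V$ has a local maximum in $AS(M,T)$, then either $M$ has a constant curvature metric, or $T$ contains a normal surface of positive Euler characteristic meeting each tetrahedron in at most one disc.

The strongest extension I know is due to Luo and Schlenker [LS]. They showed that a critical point gives a spherical metric, or gives a structure modelled on hyperbolic space extended by de Sitter space, or is of Euclidean type. They proposed that the extended structures could realize connected sum decompositions, while noting that the possible ends are very restricted. They expected the Euclidean type to occur only in very specific cases. Luo's later work [L2] concerns a different functional, on circle-valued angles.

Izmestiev and Schlenker [IS] found the signature of the Jacobian of cone angles with respect to edge lengths for triangulated convex Euclidean polyhedra. Up to sign, this Jacobian is the Hessian of the discrete Hilbert–Einstein functional. Izmestiev [I, §5] proposed determining its signature for closed hyperbolic manifolds.

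### New results

**Theorem 1.** *Let $p\in AS(M,T)$ be a critical point of $V$ that is not of Euclidean type; this holds whenever $V(p)\notin\pi^2\mathbb Z$. Then $M$ has a metric of constant curvature $\pm1$ and volume $V(p)$. More precisely, one of the following holds.*

1. *$p$ is the angle structure of a geodesic triangulation for such a metric.*
2. *$p$ is of hyperbolic type and has a non-classical tetrahedron, $v\ge4$, and $M$ is $S^3$ or $\mathbb{RP}^3$.*

In particular, no nontrivial connected sum arises.

**Theorem 2.** *A point $p\in AS(M,T)$ is a local maximum of $V$ if and only if there is a set $\mathcal A$ of vertices with the following property: every tetrahedron has exactly one corner in $\mathcal A$, and is the flip of a Euclidean tetrahedron at that corner. In that case $V(p)=2\pi^2|\mathcal A|$.*

So on a one-vertex triangulation the hypothesis of Luo's theorem is never satisfied. Theorem 1, in contrast, applies to every spherical or hyperbolic geodesic triangulation.

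The *inertia* of a quadratic form is the triple $(i_+,i_0,i_-)$ of its numbers of positive, zero and negative eigenvalues. For a geodesic triangulation, let $Q=(\partial\theta_E/\partial\ell_{E'})$, where $\ell_E$ is the length of the edge $E$ and $\theta_E$ is the total angle around it.

**Theorem 3.** *Let $T$ be a geodesic triangulation of a closed orientable 3-manifold $M$ of curvature $\pm1$, with angle structure $p$. Put $\rho=\dim\operatorname{Isom}(M)$. Put $m=5$ if $M=S^3$, and $m=1$ otherwise. The inertias of $Q$ and of the Hessian of $V$ on $AS(M,T)$ at $p$ are:*

| curvature | $Q$ | Hessian of $V$ |
|---|---|---|
| $-1$ | $(n-3v,\ 3v,\ v)$ | $(4n-4v,\ 3v,\ n)$ |
| $+1$ | $(n-3v+m+\rho,\ 3v-\rho,\ v-m)$ | $(2n-m,\ 3v-\rho,\ 3n-4v+m+\rho)$ |

**Theorem 4.** *Every closed 3-manifold has a triangulation $T$ such that $V$ has a local maximum in $AS(M,T)$, and also a critical point at which all tetrahedra are Euclidean.*

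Thus the Euclidean type must be excluded in Theorem 1, and the existence of a local maximum places no restriction on $M$. Maxima on the boundary of $AS(M,T)$ are not studied here.

## 2. Preliminaries

### One tetrahedron

Write $x_{ij}$ for the angle at the edge $ij$, and let $\{i,j,k,l\}=\{1,2,3,4\}$. The *flip* $F_i$ keeps the three angles $x_{ij}$ at the vertex $i$ and replaces each $x_{jk}$ by $\pi-x_{jk}$. We use the following facts from [L, §§4–6].

* There are continuous real functions $l_{ij}$ with $dV=\frac12\sum l_{ij}\,dx_{ij}$. A classical tetrahedron of curvature $\kappa\in\{0,\pm1\}$ and edge lengths $\ell_{ij}$ has $l_{ij}=\kappa\ell_{ij}$ and $V=\kappa^2\operatorname{vol}$.
* A non-spherical $x$ is obtained from a Euclidean or hyperbolic tetrahedron $y$ by flips at $k$ distinct vertices, for a unique $k\in\{0,1,2\}$.
* $F_i$ replaces each $l_{ij}$ by $\pi-l_{ij}$ and fixes the other lengths. Hence any one length determines the type. In a non-spherical $x$, the edges joining a flipped vertex to an unflipped one are *long* ($l\ge\pi$), and the others are *short* ($l\le0$).
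* $V(F_ix)+V(x)=\frac\pi2(x_{ij}+x_{ik}+x_{il}-\pi)$.

Suppose $x$ is obtained from a classical $y$ by $k\le2$ flips. For $k=1,2$, a normal triangle or quadrilateral separates the flipped vertices from the others. Let $a(x)$ be the sum of the angles of $x$ at the edges that this disc meets, minus $k\pi$. Put $a(x)=0$ if $k=0$. Applying the last identity $k$ times gives

$$V(x)=\tfrac\pi2\,a(x)+(-1)^kV(y).\tag{1}$$

If $x$ is non-spherical and $k\geq1$, then $a(x)>0$. For $k=1$ this is part of the definition of an angle structure, and for $k=2$ it is [L, Lemma 6.2].

The *Gram matrix* $G$ has $G_{ii}=1$ and $G_{kl}=-\cos x_{ij}$. The condition at the corners says that its principal $3\times3$ submatrices are positive definite. Put $d=\det G$ and $C=\operatorname{adj}G$. The tetrahedron is spherical if and only if $d>0$. It is Euclidean (respectively hyperbolic) if and only if $d=0$ (respectively $d<0$) and all $C_{ij}>0$ [Mi]. In particular, all angle structures near a Euclidean tetrahedron are classical. A flip $F_i$ changes the signs of the $i$th row and column of both $G$ and $C$.

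We have $\partial d/\partial x_{ij}=2C_{kl}\sin x_{ij}$. For a Euclidean tetrahedron $y$, the vector of face areas $(A_k)$ spans $\ker G$, so $C_{kl}$ is proportional to $A_kA_l$. Also $A_kA_l\sin y_{ij}=\frac32\operatorname{vol}(y)\,\ell_{ij}$. Therefore:

$$\text{for $x$ of Euclidean type, the numbers }|\partial d/\partial x_{ij}|\text{ are the edge lengths of $y$, up to scale.}\tag{2}$$

**Lemma 5.** *The Hessian of $V$ on one tetrahedron has inertia $(3,0,3)$ in the spherical case. In the hyperbolic type it has inertia $(4,0,2)$ if $k$ is even, and $(2,0,4)$ if $k=1$.*

*Proof.* By (1) it suffices to treat classical tetrahedra. The spherical ones form a connected set, as do the hyperbolic ones. On each set both the angles and the lengths are smooth coordinates. So the Hessian $\frac\kappa2\,\partial\ell/\partial x$ is nondegenerate, and we may compute it at one point.

At the all-right spherical tetrahedron, $\dot\ell_{ij}=\dot x_{kl}$. This gives $(3,0,3)$.

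Take a regular hyperbolic tetrahedron, with $c=\cos x\in(\frac13,\frac12)$. Let $U$ be the all-ones matrix and $\mu=c/(3c-1)>1$. Then $P=-(1+c)G^{-1}$ equals $\mu U-I$. Keeping the factor $1+c$ fixed while $G$ varies, we have

$$\cosh\ell_{ij}=P_{ij}/\sqrt{P_{ii}P_{jj}},\qquad \dot P=P\dot GP/(1+c).$$

There are three kinds of variation.

* For equal angles, $\cosh\ell=c/(1-2c)$ decreases with $x$.
* If $\dot x_{ij}=\dot x_{kl}$ and $\sum\dot x_{ij}=0$, then $\dot G$ has zero row sums and $P\dot GP=\dot G$. So $\dot\ell$ is a positive multiple of $\dot x$ on this 2-dimensional space.
* If $\dot x_{ij}=b_i+b_j$ with $\sum b_i=0$, then, up to a common positive factor, $\dot P_{ij}=(2\mu-1)(b_i+b_j)$ and $\dot P_{ii}=4\mu b_i$. Since $\frac{2\mu-1}{\mu}-\frac{2\mu}{\mu-1}<0$, $\dot\ell$ is a negative multiple of $\dot x$ on this 3-dimensional space.

So $-\partial\ell/\partial x$ has inertia $(4,0,2)$. ∎

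### Critical points

The tangent space $W\subset\mathbb R^{6n}$ of $AS(M,T)$ consists of the variations that sum to zero around each edge. It has codimension $e$. Since all angles are less than $\pi$, every edge has degree at least 3, and so

$$e\le2n.\tag{3}$$

As in [L, §7], a point $p$ is critical if and only if each edge of $T$ has the same length $l$ in all tetrahedra around it. All tetrahedra then have the same type.

If this type is not spherical, the normal discs described above form a possibly empty normal surface $S$, which crosses each long edge once. By Gauss–Bonnet, the sum of the numbers $a(x_\sigma)$ over a component of $S$ is $2\pi$ times its Euler characteristic. So each component is a sphere or a projective plane.

For $x\in AS(M,T)$ near $p$, let $y_\sigma$ be the classical tetrahedron obtained from $x_\sigma$ by undoing the $k_\sigma$ flips used at $p$. Summing (1) gives

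$$V(x)=\pi^2\chi(S)+\sum_\sigma(-1)^{k_\sigma}V(y_\sigma).\tag{4}$$

In particular, $V(p)\in\pi^2\mathbb Z$ in the Euclidean type (compare [LS]).

## 3. Proof of Theorem 1

If all tetrahedra are classical, they glue isometrically with angle $2\pi$ around each edge, and case 1 holds. So assume that $p$ is of hyperbolic type and $S\ne\emptyset$.

**The developing map.** We first recall the structure found in [LS]. Let $\mathbb S$ be the sphere of rays in $\mathbb R^{3,1}$. Let $H_+,H_-\subset\mathbb S$ be the two balls of timelike rays, each a copy of $\mathbb H^3$.

Represent the vertices of $y_\sigma$ by future unit vectors, and negate those at the flipped vertices. The resulting vectors $u_i$ span a tetrahedron in $\mathbb S$. Its angle at the edge $ij$, measured in the Euclidean plane $\{u_i,u_j\}^\perp$, is $x_{ij}$. The product $\langle u_i,u_j\rangle$ depends only on $l_{ij}$, so adjacent tetrahedra glue by elements of $O(3,1)$.

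The gluing closes up around each edge because the angle sum is $2\pi$. The link of a vertex $u$ maps by a local homeomorphism, hence by a homeomorphism, to the unit sphere of $u^\perp$. We obtain a local homeomorphism $\mathrm{dev}:\widetilde M\to\mathbb S$, equivariant under a representation of $\Gamma=\pi_1M$ in $O(3,1)$.

**The universal cover is compact.** Let $\Omega\subset M$ be the set of timelike points. Its hyperbolic metric is complete: since $M$ is compact, the closed unit ball about any point sufficiently near the frontier of $\Omega$ lies in a chart and is compact. So dev maps each component of the preimage $\widetilde\Omega\subset\widetilde M$ isometrically onto $H_+$ or $H_-$.

A classical tetrahedron lies in $\Omega$. A non-classical one is the join of a face in $H_+$ and a face in $H_-$, and each segment of the join meets the non-timelike set in a closed interval of positive length. Hence $M\setminus\Omega$ is an interval bundle over $S$. The components of $S$ have finite fundamental group, and closed surfaces in $\widetilde M$ are two-sided and orientable. So each component of $\widetilde M\setminus\widetilde\Omega$ is $S^2\times[0,1]$.

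Let $Z$ be a boundary sphere of such a component. The map dev sends $Z$ by a local homeomorphism, hence homeomorphically, onto $\partial H_+$ or $\partial H_-$. It therefore maps a neighbourhood of $Z$ homeomorphically onto a two-sided collar of that sphere. The timelike half of this neighbourhood lies in one component $B$ of $\widetilde\Omega$. Since $\mathrm{dev}|_B$ is a homeomorphism onto $H_\pm$, this half contains all of $B$ outside a compact set. Thus $B\cup Z$ is compact.

Consequently one copy of $S^2\times[0,1]$, together with the two adjacent components of $\widetilde\Omega$, is compact and open. It is therefore all of $\widetilde M$.

**The topology.** Now dev is a covering map, hence a homeomorphism. So $\Gamma$ is a finite subgroup of $O(3,1)$ acting freely on $\mathbb S$. The subgroup preserving $H_+$ has index at most 2. It fixes a point of $H_+$, so it is trivial. The only linear involution that fixes no ray is $-I$. Hence $M$ is $S^3$ or $\mathbb{RP}^3$, and $\chi(S)=2/|\Gamma|$. The four vertices of a tetrahedron are linearly independent, so they remain distinct in $M$. Thus $v\ge4$.

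**The volume.** Replace each vertex $u$ of the lifted triangulation by whichever of $\pm u$ lies in $H_+$. This gives a 3-cycle in $\mathbb H^3$ made of the tetrahedra $y_\sigma$, with orientation signs $(-1)^{k_\sigma}$. Its signed volume is zero. By (4), $V(p)=2\pi^2/|\Gamma|$, which is the volume of the round metric. ∎

Case 2 does occur. The vertices of a hyperbolic tetrahedron, together with the negative of an interior point, span five tetrahedra that tile $\mathbb S$.

## 4. Proof of Theorem 2

Suppose $\mathcal A$ exists. The edges with an endpoint in $\mathcal A$ have $l=\pi$ and the others have $l=0$, so $p$ is critical. The surface $S$ is the union of the links of the vertices in $\mathcal A$. By (4), near $p$ we have

$$V=2\pi^2|\mathcal A|-\sum_\sigma V(y_\sigma)\le 2\pi^2|\mathcal A|=V(p).$$

Conversely, let $p$ be a local maximum.

**The type is Euclidean.** Suppose not. Then $V$ is smooth near $p$, and its Hessian is negative semidefinite on $W$. So the Hessian on $\mathbb R^{6n}$ has at most $e\le 2n$ positive eigenvalues. By Lemma 5 it has $3n$ in the spherical type. It has $4n-2t$ in the hyperbolic type, where $t$ is the number of tetrahedra with $k_\sigma=1$. The only possibility is $t=n$ and $e=2n$, so that all edges have degree 3.

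But if $t=n$, each short edge of a tetrahedron lies in exactly one face of that tetrahedron having three short edges. Around a short edge of $T$, such faces therefore alternate with other faces. So short edges have even degree, a contradiction.

**Every $k_\sigma$ equals 1.** Let $d_\sigma$ be the Gram determinant of $\sigma$. At a point near $p$ where all $d_\sigma$ vanish, consider a nontrivial linear relation among the differentials of the $d_\sigma$ restricted to $W$, with coefficients $\lambda_\sigma$. Such a relation means that there are numbers $b_E$, indexed by the edges of $T$, with

$$\lambda_\sigma\,\partial d_\sigma/\partial x_{\sigma,ij}=b_E\quad\text{whenever the edge $ij$ of $\sigma$ is $E$.}$$

By (2) and connectedness, no $\lambda_\sigma$ is zero. Moreover, each $y_\sigma$ is then the Euclidean tetrahedron with edge lengths $|b_E|$.

Suppose $k_\tau$ is even for some tetrahedron $\tau$. By the preceding paragraph, the differentials of the $d_\sigma$ with $\sigma\neq\tau$ are independent on $W$. So near $p$ their common zero set $Y\subset AS(M,T)$ is a manifold, and by (3),

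$$\dim Y=6n-e-(n-1)\ge3n+1>e.$$

On $Y$, formula (4) reads $V=V(p)+V(y_\tau)$. Here $V(y_\tau)>0$ unless $d_\tau=0$. Since $p$ is a local maximum, $d_\tau$ vanishes on $Y$ near $p$. Hence there is a nontrivial relation at every point of $Y$ near $p$. All these points lie in the image of one smooth map from an open subset of $\mathbb R^e$, namely the map taking edge lengths to the flipped Euclidean angles. This contradicts $\dim Y>e$.

So $S$ meets every tetrahedron in one triangle. A normal surface made of triangles is a union of vertex links, and these vertices form the set $\mathcal A$. ∎

## 5. Proof of Theorem 3

Write $\operatorname{sig}=i_+-i_-$. Let $\kappa=\pm1$ be the curvature, and let $\Gamma=\pi_1M$, viewed as a subgroup of $SO(4)$ or $SO^+(3,1)$.

Following the form $Q$ through Pachner moves is an idea of Korepanov [K] and Izmestiev–Schlenker [IS]. We allow tetrahedra of both orientations. In the hyperbolic case this lets us move all vertices to infinity, as in Thurston's spinning construction, and then use the symplectic form of Neumann and Zagier [NZ].

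### 5.1 Reduction to the signature of $Q$

For a nondegenerate form $H$ and a subspace $L$, a standard fact of linear algebra is

$$i_\pm(H)=i_\pm(H|_L)+i_\pm(H|_{L^\perp})+\dim(L\cap L^\perp).\tag{5}$$

Moreover, $L\cap L^\perp$ is the kernel of both restrictions.

Let $H=\kappa\sum\dot\ell\,\dot x$ be twice the Hessian of $V$ on $\mathbb R^{6n}$. A variation is $H$-orthogonal to $W$ exactly when its length variations agree around each edge. So $W^\perp\cong\mathbb R^e$, and $H|_{W^\perp}=\kappa Q$. By Lemma 5, $H$ has inertia $(4n,0,2n)$ if $\kappa=-1$, and $(3n,0,3n)$ if $\kappa=1$. Thus (5) gives the last column of the table from the middle one.

**Lemma 6.** $i_0(Q)=3v-\rho$, *where $\rho=0$ in the hyperbolic case.*

*Proof.* This is standard; compare [I, §5]. Let $\mathfrak g$ be the space of Killing fields on $\widetilde M$. Equivariant velocities of the vertices of the lifted triangulation form a space of dimension $3v$. They induce elements of $\ker Q$. Those inducing zero form $\mathfrak g^\Gamma$, which has dimension $\rho$.

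Conversely, let $\dot\ell\in\ker Q$. Realize it by vertex velocities on one lifted tetrahedron, and continue across faces. Going around an edge $E$ changes the velocities by an infinitesimal rotation of angle $\dot\theta_E=0$. Since $\widetilde M$ is simply connected, we obtain velocities $\xi$ at all vertices. The map $\gamma\mapsto\gamma\xi-\xi$ is a cocycle with values in $\mathfrak g$. We have $H^1(\Gamma;\mathfrak g)=0$, by finiteness of $\Gamma$ or by Calabi–Weil rigidity [W]. So $\xi$ becomes equivariant after subtracting a Killing field. ∎

### 5.2 An invariant of Pachner moves

In the spherical case let $X=X_0=S^3$. In the hyperbolic case let $X_0\subset\mathbb R^{3,1}$ be the future light cone, and let $X=\mathbb H^3\cup X_0$.

Four linearly independent vectors $u_i\in X$ span a tetrahedron $\sigma$, possibly with ideal vertices. At an ideal vertex $u$ we measure signed lengths from the horosphere $\langle\cdot,u\rangle=-1$. An edge with an ideal endpoint then has length $\log(-\langle u_i,u_j\rangle)$, up to an additive constant. In all cases $\ell_{ij}$ is a function of $g_{ij}=\langle u_i,u_j\rangle$ with negative derivative.

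Keep the numbers $g_{ii}$ fixed. The angles are then smooth functions of the six lengths. The matrix $\partial x/\partial\ell$ is symmetric by the Schläfli formula, which also holds with ideal vertices [Mi]. Define

$$q_\sigma(\dot\ell)=\sum_{i<j}\dot\ell_{ij}\dot x_{ij},\qquad s_\sigma=5-\frac2\pi\sum_{i<j}x_{ij}+\eta\operatorname{vol}(\sigma),$$

where $\eta=8/\pi^2$ in the spherical case and $\eta=0$ in the hyperbolic case.

The angle $x_{ij}$ is the angle between the projections of $u_k$ and $u_l$ to $\{u_i,u_j\}^\perp$. Changing $g_{kl}$ alone changes the inner product of these projections by the same amount, and does not change their norms. Hence

$$\partial x_{ij}/\partial\ell_{kl}>0.\tag{6}$$

**Lemma 7.** *Let $u_0,\dots,u_4\in X$ be vectors of which any four are independent. Let $\sigma_i$ be the tetrahedron omitting $u_i$, and let $\varepsilon_i$ be the sign of $\mu_i=(-1)^i\det(u_0,\dots,\widehat{u_i},\dots,u_4)$. Then*

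$$\sum_i\varepsilon_iq_{\sigma_i}=c\,\varphi^2,\qquad \operatorname{sign}c=\sum_i\varepsilon_is_{\sigma_i}=\pm1,$$

*where $\varphi$ is a linear form in the ten variables $\dot\ell_{ij}$ with all coefficients nonzero.*

*Proof.* We have $\sum\mu_iu_i=0$. Project this relation to the plane $\{u_i,u_j\}^\perp$. If the three remaining indices have a common sign $\varepsilon$, their projections positively span the plane, and the signed sum of the three angles at the edge $ij$ is $2\pi\varepsilon$. Otherwise one projection lies between the other two, and the signed sum is $0$.

So these sums are locally constant as the five vectors move. The variations of the Gram matrix $(g_{ij})$ induced by such motions are exactly those in the kernel of $\varphi=\sum_{i<j}\mu_i\mu_j\dot g_{ij}$. Hence the kernel of the symmetric form $\sum\varepsilon_iq_{\sigma_i}$ contains $\ker\varphi$, and the form equals $c\varphi^2$ for some $c$.

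Only $\sigma_0$ contains both of the edges $12$ and $34$. Comparing the coefficients of $\dot\ell_{12}\dot\ell_{34}$ and using (6) gives $\operatorname{sign}c=\varepsilon_0\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4$.

Let $r$ of the five signs be positive, so that $\operatorname{sign}c=(-1)^{5-r}$. Reversing all signs negates both sides of the remaining identity, so assume $r\ge3$. The case $r=5$ occurs only in $S^3$, where the five tetrahedra then tile the sphere. For $r=3,4$ the vectors lie in an open half-space, and the signed volumes sum to zero. Thus

$$\sum_i\varepsilon_is_{\sigma_i}=5(2r-5)-4\binom r3+\begin{cases}16,&r=5,\\0,&r=3,4.\end{cases}$$

For $r=3,4,5$ this equals $1,-1,1$. ∎

A *framework* $(K,u)$ consists of:

* a triangulation $K$ of $M$ whose lift $\widetilde K$ to $\widetilde M$ is simplicial;
* a $\Gamma$-equivariant map $u$ from the vertices of $\widetilde K$ to $X$, taking the vertices of each tetrahedron to independent vectors.

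Let $\varepsilon_\sigma$ be the sign of the determinant of these four vectors, ordered according to the orientation of $M$. Summing over the tetrahedra of $K$, define

$$Q(K,u)=\sum_\sigma\varepsilon_\sigma q_\sigma,\qquad \delta(K,u)=\operatorname{sig}Q(K,u)-\sum_\sigma\varepsilon_\sigma s_\sigma .$$

The form $Q(K,u)$ has one variable for each edge of $K$. The geodesic triangulation $T$ is a framework with all $\varepsilon_\sigma=1$. Since $5n-4e=n-4v$, it has

$$\delta=\operatorname{sig}Q-(n-4v)-\eta\operatorname{vol}(M).\tag{7}$$

A *move* between two frameworks is a Pachner move, performed simultaneously on a subcomplex of $\widetilde K$ and on all its translates. The translates must have no tetrahedra in common, and the surviving vertices keep their positions.

**Lemma 8.** *Moves preserve $\delta$.*

*Proof.* By reversing the move if necessary, assume it is of type 1–4 or 2–3. By Lemma 7 the form changes by adding $c\varphi^2$, and $\sum\varepsilon_\sigma s_\sigma$ changes by $\operatorname{sign}c$.

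Choose a newly created edge. None of the other nine edges in the move lies in its $\Gamma$-orbit. So its variable occurs in $\varphi$, and it does not occur in the old form. Taking $\varphi$ as a coordinate in its place shows that the signature also changes by $\operatorname{sign}c$. ∎

**Lemma 9.** *Let $(K,u)$ be a framework and $K'$ the barycentric subdivision of $K$. For almost every equivariant $u'$ with values in $X_0$, the pair $(K',u')$ is a framework and $\delta(K',u')=\delta(K,u)$.*

*Proof.* For $j=3,2,1,0$ in turn, and for one orbit of $j$-simplices of $\widetilde K$ at a time, replace the current star of the simplex by the cone on its boundary from a new vertex $b$. The final result is $\widetilde{K'}$, and all of its vertices are new. At the start of round $j$, each tetrahedron contains exactly one $j$-simplex of $\widetilde K$. So the stars in that round have no tetrahedra in common.

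Each star is the join of a simplex with a simplicial sphere of dimension at most 2 (possibly empty), so it is a shellable ball. Let $B_i$ be the union of the first $i$ tetrahedra in a shelling. Replace $B_1,B_2,\dots$ successively by $b*\partial B_1,\ b*\partial B_2,\dots$. Each step is one Pachner move.

Every tetrahedron created in this way is spanned by $b$ and a face of a tetrahedron that existed before the orbit of $b$ was introduced. Its vertices are therefore independent, provided the position of $b$ avoids finitely many hyperplanes. Now apply Lemma 8 and Fubini's theorem. ∎

### 5.3 The hyperbolic case

**Lemma 10.** *If all vertices of a framework lie on the light cone, then $\delta=0$.*

*Proof.* An ideal tetrahedron has $s_\sigma=1$, so we must show that $\operatorname{sig}Q(K,u)=\sum\varepsilon_\sigma$. Let $K$ have $n'$ tetrahedra and $v'$ vertices.

In each tetrahedron, number the three pairs of opposite edges in the cyclic order in which they occur around a face with the boundary orientation. This order is the same for all four faces. Let $w_i$ be the sum of $\dot\ell$ over the $i$th pair, and put $\xi=(w_1-w_3,\,w_2-w_3)$.

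The dihedral angles $\alpha_1,\alpha_2,\alpha_3$ are the angles of a Euclidean triangle with sides $\exp\frac12(\ell_{ij}+\ell_{kl})$. Put $t_i=\cot\alpha_i$. Differentiating the law of sines gives

$$\xi=2B\begin{pmatrix}\dot\alpha_1\\ \dot\alpha_2\end{pmatrix},\qquad B=\begin{pmatrix}t_1+t_3&t_3\\t_3&t_2+t_3\end{pmatrix},\qquad q_\sigma=\tfrac12\,\xi^TB^{-1}\xi.$$

The matrix $B$ is positive definite with determinant 1.

On $\bigoplus_\sigma\mathbb R^2$, consider the symmetric form $g=\bigoplus\varepsilon_\sigma B_\sigma^{-1}$ and the symplectic form

$$\omega(\xi,\xi')=\sum_\sigma(\xi_1\xi_2'-\xi_2\xi_1')=\sum_\sigma\sum_{i\in\mathbb Z/3}(w_iw'_{i+1}-w_{i+1}w'_i).$$

Define $J$ by $g(J\xi,\xi')=\omega(\xi,\xi')$. Since $\det B_\sigma=1$, $J$ is a rotation through a right angle on each summand. So $J$ is an isometry of $g$.

Let $L$ be the image of the map $\dot\ell\mapsto\xi$, so that $\operatorname{sig}Q(K,u)=\operatorname{sig}g|_L$. We claim that $L$ is Lagrangian.

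On $L$, the contribution of a tetrahedron to $\omega$ expands as the sum over its four faces of $\sum_i(\dot\ell_i\dot\ell'_{i+1}-\dot\ell_{i+1}\dot\ell'_i)$, where $i$ runs cyclically over the edges of the face. Each triangle of $K$ occurs twice, with opposite orientations. So $\omega|_L=0$.

Next, $\xi=0$ if and only if in each tetrahedron $\dot\ell_{ij}=b_i+b_j$ for some numbers $b_i$. The number $b_i=\frac12(\dot\ell_{ij}+\dot\ell_{ik}-\dot\ell_{jk})$ is determined by any face at that corner, so it depends only on the vertex of $K$. Thus $\dim L=(n'+v')-v'=n'$, which proves the claim.

It follows that the $g$-orthogonal complement of $L$ is $JL$, which is isometric to $L$. By (5), $2\operatorname{sig}g|_L=\operatorname{sig}g=2\sum\varepsilon_\sigma$. ∎

Lemmas 9 and 10 and formula (7) give $\operatorname{sig}Q=n-4v$. By Lemma 6, $Q$ has rank $n-2v$. Its inertia is therefore $(n-3v,3v,v)$.

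### 5.4 The spherical case

By Lemma 6 it suffices to prove

$$i_-(Q)=v-m.\tag{8}$$

**Independence of the triangulation.** By Lemma 9, $\delta(K,u)$ does not depend on $u$. It is also unchanged by passing to the second barycentric subdivision, which is simplicial in $M$. Any two simplicial triangulations of $M$ are related by ambient isotopy and Pachner moves through simplicial triangulations [P]. The five vertices of such a move lie in distinct orbits, so a generic $u$ makes it a move of frameworks. Hence $\delta$ depends only on the spherical manifold $M$. By (7) and Lemma 6, so does $i_-(Q)-v$.

**Cyclic groups.** Let $\Gamma$ be cyclic, possibly trivial. It acts by rotations on two orthogonal great circles. Choose invariant regular $h$-gons $(a_i)$ and $(b_j)$ on them, with $h\ge3$ and side $\alpha=2\pi/h$. Their join is an invariant geodesic triangulation of $S^3$. We compute its form $Q$.

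The vertex Gram matrix of the tetrahedron $a_ia_{i+1}b_jb_{j+1}$ is block diagonal, and $G$ is its inverse, normalized to have unit diagonal. Differentiating the inverse gives

$$\dot x_{a_ia_{i+1}}=\dot\ell_{b_jb_{j+1}},\qquad \dot x_{b_jb_{j+1}}=\dot\ell_{a_ia_{i+1}},$$

$$(\dot x_{ab})=R\,(\dot\ell_{ab})\,R,\qquad R=\frac1{\sin\alpha}\begin{pmatrix}-\cos\alpha&1\\1&-\cos\alpha\end{pmatrix},$$

where the $2\times2$ matrices are indexed by the four edges joining the two circles. Summing over the tetrahedra,

$$Q=2\Big(\sum_i\dot\ell_{a_ia_{i+1}}\Big)\Big(\sum_j\dot\ell_{b_jb_{j+1}}\Big)\ \oplus\ (\mathcal R\otimes\mathcal R),\qquad \mathcal R(f)=\frac2{\sin\alpha}\sum_{i\in\mathbb Z/h}(f_if_{i+1}-f_i^2\cos\alpha).$$

The eigenvalues of $\mathcal R$ are $2(\cos r\alpha-\cos\alpha)/\sin\alpha$ for $r\in\mathbb Z/h$. So $\mathcal R$ is positive on the constants, zero on the restrictions of linear functions, and negative on their orthogonal complement. Call this complement $N_a$ or $N_b$, according to the polygon.

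As a representation of $\Gamma$, the negative eigenspace of $Q$ is thus $N=\mathbb R\oplus N_a\oplus N_b$. If $\mathcal V$ denotes the permutation representation on the vertices, then

$$N\oplus\mathbb R\oplus\mathbb R^4\cong\mathcal V.$$

The form of the quotient triangulation is $1/|\Gamma|$ times the restriction of $Q$ to the invariant vectors. Also $1+\dim(\mathbb R^4)^\Gamma=m$. Taking invariants proves (8) for this triangulation, and hence for every geodesic triangulation of $S^3/\Gamma$.

**General groups.** Lift $T$ to $S^3$, and define $N$ and $\mathcal V$ for the lift. Let $\psi$ be the character of the virtual representation $N+\mathbb R+\mathbb R^4-\mathcal V$. For a subgroup $\Lambda\le\Gamma$, equation (8) for $S^3/\Lambda$ says that $\sum_{\gamma\in\Lambda}\psi(\gamma)=0$.

We know this for cyclic $\Lambda$. By induction on the order, $\psi$ sums to zero over the generators of each cyclic subgroup. These sets of generators partition $\Gamma$. So (8) holds for $\Gamma$, and Theorem 3 is proved. ∎

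## 6. Proof of Theorem 4

### 6.1 Thin tetrahedra

Consider a tetrahedron with apex $0$ and base $123$. Let $\alpha_i=x_{0i}$ be its lateral angles, and let $c_i=\cos x_{jk}$ for $\{i,j,k\}=\{1,2,3\}$. Its Gram matrix is

$$G=\begin{pmatrix}1&-c^T\\-c&A\end{pmatrix},\qquad A_{ii}=1,\quad A_{jk}=-\cos\alpha_i .$$

Suppose $\alpha$ is close to the angle triple of a Euclidean triangle. Then $A$ has a simple eigenvalue $\lambda$ near $0$, with a positive unit eigenvector $f$, and $A$ is positive definite on $f^\perp$. If $\sum\alpha_i=\pi$, then $\lambda=0$ and $f$ is proportional to $(\sin\alpha_i)$. If $\sum\alpha_i>\pi$, then $\lambda>0$. Let $c'$ be the projection of $c$ to $f^\perp$, and define the smooth function

$$r(\alpha,c)=\langle c',(A|_{f^\perp})^{-1}c'\rangle .$$

Call $(\alpha,c)$ a *prism datum* if $\sum\alpha_i=\pi$, $\langle f,c\rangle=0$ and $r<1$.

A half-infinite Euclidean triangular prism, possibly oblique, gives a prism datum. Indeed, let $\nu_i$ be the outward unit normals of the lateral faces. Let $w$ be the projection, to the plane they span, of the inward unit normal of the base. Then $c_i=\langle w,\nu_i\rangle$ and $r=|w|^2<1$.

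Now suppose that $(\alpha,c)$ is close enough to a prism datum, that $\sum\alpha_i>\pi$, and that

$$\langle f,c\rangle=\pm\sqrt\lambda\,\sqrt{1-r}.\tag{9}$$

Then $c^TA^{-1}c=1$. So $G$ is positive semidefinite of rank 3, with kernel spanned by $(1,A^{-1}c)$. Moreover

$$A^{-1}c=\pm\sqrt{(1-r)/\lambda}\;f+O(1),$$

so all three entries of $A^{-1}c$ have the sign chosen in (9). Hence the plus sign gives a Euclidean tetrahedron, and the minus sign gives the flip of a Euclidean tetrahedron at the apex.

**Lemma 11.** *Divide a Euclidean triangle $P_1P_2P_3$ into three at an interior point $O$, and erect prisms over the pieces in a common transverse direction. Consider three tetrahedra with a common apex and bases $OP_iP_{i+1}$. Suppose they carry angle structures sufficiently close to the angles of these prisms, and that the two angles at each edge $OP_i$ sum to $\pi$.*

*Then the angles can be changed, keeping their sum at every edge, so that all three tetrahedra become Euclidean. They can also be changed in this way so that all three become flips of Euclidean tetrahedra at the apex.*

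*Proof.* We first work with the prisms. Project along the lateral direction to a perpendicular plane, keeping the names of the points. Let $\phi_i,\beta_i,\gamma_i$ be the angles of $OP_iP_{i+1}$ at $O,P_i,P_{i+1}$. These are the lateral angles. Write the cosines of the base angles of the $i$th piece as $c_i$ at $P_iP_{i+1}$, $z_{i+1}$ at $OP_{i+1}$, and $-z_i$ at $OP_i$. Let $z^0$ be the value of $z$ for the given prisms.

We change $z$, and replace each $(\beta_i,\gamma_i)$ by $(\beta_i+\tau,\gamma_i-\tau)$. This preserves the angle sum at every edge, and the sum of the lateral angles of each piece. The conditions $\langle f,c\rangle=0$ become

$$E_i(\tau,z):=c_i\sin\phi_i+z_{i+1}\sin(\beta_i+\tau)-z_i\sin(\gamma_i-\tau)=0,\qquad i\in\mathbb Z/3 .$$

This is a linear system in $z$. Its matrix $B(\tau)$ has determinant

$$\prod_i\sin(\beta_i+\tau)-\prod_i\sin(\gamma_i-\tau).$$

The determinant vanishes at $\tau=0$ by the law of sines. The zero is simple because $\sum(\cot\beta_i+\cot\gamma_i)>0$. So for small $\tau\ne0$ there is a unique solution $z(\tau)$.

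We claim that $z(\tau)\to z^0$ as $\tau\to0$. Put $L_i=|OP_i|$ and $D_i=L_i/\sin\gamma_i=L_{i+1}/\sin\beta_i$. The row vector $D$ spans the left kernel of $B(0)$. The description of prism data above gives $L_iz_i^0=\psi(P_i-O)$ for a linear function $\psi$. Hence

$$\sum_iD_i\,\partial_\tau E_i(0,z^0)=\psi\Big(\sum_i\big[(P_{i+1}-O)\cot\beta_i+(P_i-O)\cot\gamma_i\big]\Big).$$

The $i$th bracket is the outward normal of the side $P_iP_{i+1}$ with length $|P_iP_{i+1}|$. These three vectors sum to zero. Thus $D\cdot E(\tau,z^0)=O(\tau^2)$, while $E(\tau,z^0)=O(\tau)$. The rows of $\operatorname{adj}B(0)$ are multiples of $D$. Therefore

$$z(\tau)-z^0=-\frac{\operatorname{adj}B(\tau)\,E(\tau,z^0)}{\det B(\tau)}=O(\tau),$$

as claimed.

Fix $\tau\neq0$ so small that the three modified pieces still have $r<1$. They are then prism data. Consider the three equations $\langle f,c\rangle=t_i\sqrt{1-r}$, one for each piece. The unknown is $z$, and the parameters are the $t_i$ and all the other angles. At $t=0$ and the modified prism data, the Jacobian in $z$ is $B(\tau)$ with rescaled rows, so it is invertible. By the implicit function theorem there is a solution near $z(\tau)$ for all nearby parameters.

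Apply the same change by $\tau$ to the lateral angles of the three given tetrahedra. Their lateral angle sums still exceed $\pi$, so their eigenvalues $\lambda_i$ are small and positive. Taking $t_i=\pm\sqrt{\lambda_i}$ solves (9) with either sign. ∎

### 6.2 The construction

**Step 1: an angle structure with classical tetrahedra.** The existence of some angle structure is due to Kitaev and Luo [L, Theorem 1.3]. We need one with classical tetrahedra.

Choose a Riemannian metric and a smooth triangulation of $M$, and take the edgewise subdivision of order $N$ [EG]. In the affine coordinates of an original tetrahedron, each small tetrahedron is a translate of $1/N$ times one of finitely many fixed tetrahedra. Assign to each edge of each small tetrahedron the Riemannian dihedral angle at the midpoint of that edge. These angles sum to $2\pi$ around each edge.

As $N\to\infty$, the six angles of each small tetrahedron become uniformly close to its angles in the constant metric obtained by freezing the Riemannian metric at one of its points. The latter angles range over a compact set of Euclidean tetrahedra. So for large $N$ we obtain a triangulation $T_0$ with an angle structure whose tetrahedra are all classical.

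**Step 2: thin cones.** Realize each tetrahedron of $T_0$ separately, in its own constant curvature space, as an affine simplex in a projective chart. Divide each face affinely into $h^2$ triangles in the standard way. Divide each of these into three at its centroid, and cone everything to a fixed interior point of the tetrahedron.

The subdivisions match combinatorially across the faces of $T_0$, and so define a triangulation $T_h$ of $M$. The dihedral angles of the pieces form an angle structure on $T_h$. No matching of lengths across the faces of $T_0$ is needed for this.

**Step 3: adjusting the angles.** The tetrahedra of $T_h$ come in triples as in Lemma 11. We claim that for large $h$ the lemma applies to every triple.

If not, choose a failing triple for each of a sequence of values $h\to\infty$. Pass to a subsequence in which the triples lie in one tetrahedron of $T_0$, and their bases lie in one face, are positively homothetic, and converge to a point. The direction from that point to the cone point is transverse to the face. So the angles converge to those of three prisms as in Lemma 11. The lemma then applies to the late terms of the sequence, a contradiction.

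Now apply Lemma 11 to every triple. The angle sums at the edges are unchanged, so the result lies in $AS(M,T_h)$. If we make all tetrahedra Euclidean, all lengths $l$ vanish and the point is critical. If we make them all flips at the apex, Theorem 2 shows that the point is a local maximum, with $\mathcal A$ the set of cone points. ∎

## References

[EG] H. Edelsbrunner and D. Grayson, *Edgewise subdivision of a simplex*, Discrete Comput. Geom. 24 (2000).

[I] I. Izmestiev, *Variational properties of the discrete Hilbert–Einstein functional*, arXiv:1312.6314.

[IS] I. Izmestiev and J.-M. Schlenker, *Infinitesimal rigidity of polyhedra with vertices in convex position*, Pacific J. Math. 248 (2010); arXiv:0711.1981.

[K] I. Korepanov, *Invariants of PL manifolds from metrized simplicial complexes. Three-dimensional case*, J. Nonlinear Math. Phys. 8 (2001).

[L] F. Luo, *Volume and angle structures on 3-manifolds*, Asian J. Math. 11 (2007), 555–566; arXiv:math/0504049. Numbering follows the arXiv version.

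[L2] F. Luo, *Volume optimization, normal surfaces and Thurston's equation on triangulated 3-manifolds*, J. Differential Geom. 93 (2013); arXiv:0903.1138.

[LS] F. Luo and J.-M. Schlenker, *Volume maximization and the extended hyperbolic space*, Proc. Amer. Math. Soc. 140 (2012); arXiv:0908.2023.

[Mi] J. Milnor, *The Schläfli differential equality*, in Collected Papers, vol. 1, Publish or Perish, 1994.

[NZ] W. Neumann and D. Zagier, *Volumes of hyperbolic three-manifolds*, Topology 24 (1985).

[P] U. Pachner, *P.L. homeomorphic manifolds are equivalent by elementary shellings*, European J. Combin. 12 (1991).

[W] A. Weil, *On discrete subgroups of Lie groups II*, Ann. of Math. 75 (1962).
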